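\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\innerp}[1]{\langle {#1} \rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}
\title[On B-spline framelets and Gaussian frames]{On B-spline framelets and Gaussian frames: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The B-spline framelets of Ron and Shen \cite{RonShen97} generate tight wavelet frames. Shen and Xu \cite{ShenXu} proved that the $m$ framelets of order $m$ are uniformly close to derivatives of scaled Gaussian functions, and that these derivatives generate a frame whose bounds tend to $1$ as $m\to\infty$. This paper gives a short proof of both results. We observe that, in the Fourier domain, each of the two families comes from the $m$th tensor power of a vector in $\R^2$ that does not depend on $m$. A telescoping sum then compares all the generators at once. The proof also gives better rates. The uniform error is $O(m^{-3/2})$, which is the exact order, and the frame bounds are $1+O(1/m)$.
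\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a short proof of the Gaussian frame theorem of Shen and Xu \cite{ShenXu}, and of the approximation theorem behind it. We first fix the notation. A set $\Psi=\{\psi_1,\ldots,\psi_r\}\subset L_2(\R)$ generates the {\em wavelet system}
$$
X(\Psi):=\{\psi_{\ell,n,k}:=2^{n/2}\psi_\ell(2^n\cdot-k): 1\leq \ell \leq r;\ n,k\in \Z\}.
$$
This system is a {\em frame} with bounds $0<A\leq B<\infty$ if
$$
A\|f\|^2\leq \sum_{\ell,n,k}\abs{\innerp{f,\psi_{\ell,n,k}}}^2\leq B\|f\|^2\qquad\text{for all } f\in L_2(\R),
$$
and it is a {\em Bessel sequence} with bound $B$ if the second inequality holds. We also regard $\Psi$ as the vector-valued function $(\psi_1,\ldots,\psi_r)$, and we write $\abs{\cdot}$ for the Euclidean norm in any dimension. The Fourier transform is $\hat f(\omega):=\int_\R f(x)e^{-i\omega x}dx$, and $\sinc t:=(\sin t)/t$ with $\sinc 0:=1$. The notation $Y\lesssim Z$ means that $Y\leq CZ$ with an absolute constant $C$.

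For $m\in\N$, let $j_m\in\{0,1\}$ be the remainder of $m$ modulo $2$. The {\em B-spline framelets} $\Psi^{(m)}=\{\psi_1^{(m)},\ldots,\psi_m^{(m)}\}$ are the compactly supported splines given by
\begin{equation}\label{eq:psi}
\hat{\psi}_\ell^{(m)}(\omega):=i^\ell e^{-i\omega j_m/2}\sqrt{\binom{m}{\ell}}\,
\frac{\cos^{m-\ell}(\omega/4)\sin^{m+\ell}(\omega/4)}{(\omega/4)^m}.
\end{equation}
Ron and Shen \cite{RonShen97} constructed them by the unitary extension principle, and showed that
\begin{equation}\label{eq:tight}
\sum_{\ell,n,k}\abs{\innerp{f,\psi^{(m)}_{\ell,n,k}}}^2=\|f\|^2\qquad\text{for all } f\in L_2(\R).
\end{equation}
Their Gaussian counterparts $G^{(m)}=\{G_1^{(m)},\ldots,G_m^{(m)}\}$, introduced in \cite{ShenXu}, are
\begin{equation}\label{eq:G}
G_\ell^{(m)}(x):=\sqrt{\frac6\pi}\,\frac{\sqrt{\binom m\ell}}{4^\ell\sqrt{m-\ell/2}}\;
\frac{d^\ell}{dx^\ell}\exp\left(-\frac{12(x-j_m/2)^2}{2m-\ell}\right).
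\end{equation}

It is classical that normalized B-splines converge to a Gaussian function (see, e.g., \cite{Unser92}). For earlier work on $\psi_\ell^{(m)}$ with $\ell$ fixed, see \cite[Remark 4]{ShenXu}. Shen and Xu treated all $\ell$ together. They proved in \cite[Theorem 7]{ShenXu} that, for $m\geq2$,
\begin{equation}\label{eq:old}
\max_{1\leq\ell\leq m}\max_{x\in\R}\,\abs{\psi_\ell^{(m)}(x)-G_\ell^{(m)}(x)}\lesssim\frac{(\ln m)^{5/2}}{m^{3/2}},
\end{equation}
and in \cite[Theorem 10]{ShenXu} that $X(G^{(m)})$ is a frame for all large $m$, with bounds tending to $1$. Their argument gives the bounds $1+O((\ln m)^{5/2}m^{-1/2})$. It divides the index $\ell$, the frequency, the dilations and the frequency shifts into ranges, and estimates each range separately. We know of no other proof. The closest later work that we know is that of Christensen, Kim and Kim \cite{CKK}, who compare the Gabor systems generated by a B-spline and by a Gaussian function.

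The rest of the paper has three sections. In Section 2, we write both families as tensor powers. In Section 3, we deduce a single pointwise bound for the difference of their Fourier transforms, and we integrate it to get \eqref{eq:old} without the logarithm. In Section 4, we sum the same bound over shifts and over dilations to get the frame theorem, with bounds $1+O(1/m)$. Apart from elementary Fourier analysis, the only result used without proof is \eqref{eq:tight}.

\section{Representing the generators as tensor powers}

In this section, we reduce the comparison of $\Psi^{(m)}$ and $G^{(m)}$ to that of the two plane curves
\begin{align*}
u(t)&=(u_0(t),u_1(t)):=\sinc t\cdot(\cos t,\ \sin t),\\
v(t)&=(v_0(t),v_1(t)):=\big(e^{-2t^2/3},\ t\,e^{-t^2/3}\big).
\end{align*}
Put $t:=\omega/4$. Then \eqref{eq:psi} reads
\begin{equation}\label{eq:psiu}
\hat\psi_\ell^{(m)}(\omega)=i^\ell e^{-i\omega j_m/2}\sqrt{\binom m\ell}\;u_0(t)^{m-\ell}u_1(t)^\ell .
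\end{equation}
The Fourier transform of $\sqrt{6/(\pi\sigma^2)}\,e^{-6x^2/\sigma^2}$ is $e^{-\sigma^2\omega^2/24}$. For $\sigma^2=m-\ell/2$ we have $\sigma^2\omega^2/24=(m-\ell)\cdot 2t^2/3+\ell\cdot t^2/3$. Hence \eqref{eq:G} gives
\begin{equation}\label{eq:Gv}
\hat G_\ell^{(m)}(\omega)=i^\ell e^{-i\omega j_m/2}\sqrt{\binom m\ell}\;v_0(t)^{m-\ell}v_1(t)^\ell .
\end{equation}
The following lemma compares two families of this form.

\begin{lem}\label{le:tensor}
Let $m\in\N$, and let $a=(a_0,a_1)$ and $b=(b_0,b_1)$ be in $\R^2$. Then
$$
\left(\sum_{\ell=0}^m\binom m\ell\big(a_0^{m-\ell}a_1^\ell-b_0^{m-\ell}b_1^\ell\big)^2\right)^{1/2}
\leq m\,\abs{a-b}\,\max\{\abs a,\abs b\}^{m-1}.
$$
\end{lem}

\begin{proof}
The tensor power $a^{\otimes m}\in\R^{2^m}$ has the entries $a_{\epsilon_1}\cdots a_{\epsilon_m}$, $\epsilon\in\{0,1\}^m$. Since $\binom m\ell$ of the indices $\epsilon$ contain exactly $\ell$ ones, the left side equals $\abs{a^{\otimes m}-b^{\otimes m}}$. Now
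$$
a^{\otimes m}-b^{\otimes m}=\sum_{j=1}^m a^{\otimes(j-1)}\otimes(a-b)\otimes b^{\otimes(m-j)},
$$
and the $j$th term has norm $\abs a^{j-1}\abs{a-b}\,\abs b^{m-j}$.
\end{proof}

\begin{remark}
Lemma \ref{le:tensor} is a standard estimate. It is the vector form of the inequality for $\abs{a^m-b^m}$ used in the proof of the Berry--Esseen theorem in \cite[Section XVI.5]{Feller}. The binomial structure in \eqref{eq:psiu} underlies the construction in \cite{RonShen97}. What we add is the observation \eqref{eq:Gv} that the Gaussian family has the same structure, so that the lemma applies.
\end{remark}

\section{The Gaussian approximation of B-spline framelets}

Let
$$
\phi_\ell^{(m)}:=\psi_\ell^{(m)}-G_\ell^{(m)},\qquad \Phi^{(m)}:=\{\phi_1^{(m)},\ldots,\phi_m^{(m)}\}.
$$
The result of this section, which implies \eqref{eq:old}, is as follows.

\begin{thm}\label{th:uniform}
For all $m\in\N$,
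$$
\sup_{x\in\R}\left(\sum_{\ell=1}^m\abs{\psi_\ell^{(m)}(x)-G_\ell^{(m)}(x)}^2\right)^{1/2}\lesssim\frac1{m^{3/2}}.
$$
\end{thm}

Both this theorem and the frame theorem rest on the next lemma. Set
$$
h(\xi):=\min\{\xi^2,\xi^{-2}\},\qquad h(0):=0.
$$

\begin{lem}\label{le:main}
There is an absolute constant $K$ such that
$$
\abs{\hat\Phi^{(m)}(\omega)}\leq\frac Km\,h(\sqrt m\,\omega)\qquad\text{for all } m\geq7 \text{ and } \omega\in\R.
$$
\end{lem}

\begin{proof}
As $t\to0$, both $u(t)$ and $v(t)$ have the Taylor expansion
\begin{equation}\label{eq:taylor}
\big(1-\tfrac23t^2,\ t-\tfrac13t^3\big)+O(t^4).
\end{equation}
Since $u$ and $v$ are bounded, it follows that
\begin{equation}\label{eq:contact}
\abs{u(t)-v(t)}\lesssim t^4,\qquad t\in\R.
\end{equation}

Next, we claim that there is a constant $c>0$ such that
\begin{equation}\label{eq:decay}
\rho(t):=\max\{\abs{u(t)}^2,\abs{v(t)}^2\}\leq\frac1{1+ct^2},\qquad t\in\R.
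\end{equation}
Let $t\neq0$ and $s:=2t^2/3$. Since $\frac32s<2s\leq e^s-e^{-s}$, we have
$$
\abs{u(t)}^2=\sinc^2t<1,\qquad 0<\abs{v(t)}^2=e^{-s}\big(e^{-s}+\tfrac32s\big)<1.
$$
Thus $(1/\rho(t)-1)/t^2$ is continuous and positive on $\R\setminus\{0\}$. It tends to $1/3$ as $t\to0$, because $\rho(t)=1-t^2/3+O(t^4)$ by \eqref{eq:taylor}. It is at least $1-t^{-2}$ for large $\abs t$, because $\rho(t)\leq t^{-2}$ there. Its infimum $c$ is therefore positive, which proves \eqref{eq:decay}.

Now put $t=\omega/4$ and $\xi=\sqrt m\,\omega$. By \eqref{eq:psiu}, \eqref{eq:Gv} and Lemma \ref{le:tensor}, followed by \eqref{eq:contact} and \eqref{eq:decay},
$$
\abs{\hat\Phi^{(m)}(\omega)}\leq m\,\abs{u(t)-v(t)}\,\rho(t)^{(m-1)/2}\lesssim\frac{m\,t^4}{(1+ct^2)^{(m-1)/2}}.
$$
For $m\geq7$, Bernoulli's inequality gives $(1+ct^2)^{(m-1)/6}\geq1+cmt^2/7$. Hence
\[
\abs{\hat\Phi^{(m)}(\omega)}\lesssim\frac1m\cdot\frac{\xi^4}{(1+\xi^2)^3}\leq\frac{h(\xi)}m.\qedhere
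\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th:uniform}}]
The cases $m\leq6$ involve finitely many bounded functions, so they only affect the constant. For $m\geq7$, Fourier inversion and Lemma \ref{le:main} give, for every $x\in\R$,
\[
\abs{\Phi^{(m)}(x)}\leq\frac1{2\pi}\int_\R\abs{\hat\Phi^{(m)}(\omega)}\,d\omega
\leq\frac{K}{2\pi m^{3/2}}\int_\R h(\xi)\,d\xi=\frac{4K}{3\pi m^{3/2}}.\qedhere
\]
\end{proof}

\begin{remark}
The order $m^{-3/2}$ is attained already for $\ell=1$. Indeed, as $t\to0$, we have $u_0/v_0=1-\frac4{45}t^4+O(t^6)$ and $u_1/v_1=1+O(t^4)$. So \eqref{eq:psiu} and \eqref{eq:Gv} show that, for each fixed $\xi$,
$$
\lim_{m\to\infty}m\,\hat\phi_1^{(m)}(\xi/\sqrt m)=-\frac{\xi^4}{2880}\cdot\frac{i\xi}4\,e^{-\xi^2/24}.
$$
By Lemma \ref{le:main} and dominated convergence, this limit also holds in $L_1(\R)$. Hence $m^{3/2}\phi_1^{(m)}(\sqrt m\,\cdot)$ converges uniformly to a nonzero function.
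\end{remark}

\section{The Gaussian frame}

We now turn to the frame property of $X(G^{(m)})$. The following theorem is \cite[Theorem 10]{ShenXu} with a better rate.

\begin{thm}\label{th:frame}
Let $K$ be the constant in Lemma \ref{le:main}, and let $m>\max\{6,2K\}$. Then $X(G^{(m)})$ is a frame of $L_2(\R)$ with bounds
$$
A_m=\left(1-\frac{2K}m\right)^2,\qquad B_m=\left(1+\frac{2K}m\right)^2.
$$
In particular, $\lim_{m\to\infty}A_m=\lim_{m\to\infty}B_m=1$.
\end{thm}

As in \cite{ShenXu}, we show that $X(\Phi^{(m)})$ has a small Bessel bound, and then perturb the tight frame $X(\Psi^{(m)})$ (see \cite{FZ} for the general perturbation principle). We use the following variant of the classical Bessel estimates of \cite[Section 3.3]{Daubechies} and \cite{RonShenGramian}, in which shifts and dilations are separated. A bound of the same product form is used for Gabor systems in \cite{CKK}.

\begin{lem}\label{le:bessel}
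Let $\Phi=\{\phi_1,\ldots,\phi_r\}\subset L_2(\R)$. Suppose that, for almost every $\omega$,
$$
\sum_{j\in\Z}\abs{\hat\Phi(\omega+2\pi j)}\leq\alpha\qquad\text{and}\qquad\sum_{n\in\Z}\abs{\hat\Phi(2^n\omega)}\leq\beta .
$$
Then $X(\Phi)$ is a Bessel sequence with bound $\alpha\beta$.
\end{lem}

\begin{proof}
Let $f\in L_2(\R)$. By Plancherel's theorem, the vectors $(\innerp{f,\phi_{\ell,0,k}})_{\ell=1}^r$, $k\in\Z$, are the Fourier coefficients $\frac1{2\pi}\int_0^{2\pi}F(\omega)e^{ik\omega}d\omega$ of the periodic vector-valued function
$$
F(\omega):=\sum_{j\in\Z}\hat f(\omega+2\pi j)\,\overline{\hat\Phi(\omega+2\pi j)}.
$$
The triangle inequality and the Cauchy--Schwarz inequality give
$$
\abs{F(\omega)}^2\leq\alpha\sum_{j\in\Z}\abs{\hat f(\omega+2\pi j)}^2\,\abs{\hat\Phi(\omega+2\pi j)}.
$$
The right side is integrable over $[0,2\pi]$, since $\abs{\hat\Phi}\leq\alpha$. Parseval's identity thus yields the case $n=0$ of
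$$
\sum_{\ell,k}\abs{\innerp{f,\phi_{\ell,n,k}}}^2\leq\frac\alpha{2\pi}\int_\R\abs{\hat f(\omega)}^2\,\abs{\hat\Phi(2^{-n}\omega)}\,d\omega .
$$
The general case follows on replacing $f$ by $2^{-n/2}f(2^{-n}\cdot)$. Summing over $n\in\Z$ gives the bound $\alpha\beta\|f\|^2$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th:frame}}]
We have
$$
\sum_{j\in\Z}h\big(\sqrt m(\omega+2\pi j)\big)\leq1+\sum_{j\neq0}\frac1{(2\abs j-1)^2\pi^2}=\frac54
$$
for $\abs\omega\leq\pi$, and hence for all $\omega$ by periodicity. We also have
$$
\sum_{n\in\Z}h(2^n\xi)\leq2\sum_{n\geq0}4^{-n}=\frac83,\qquad\xi\in\R,
$$
because the terms with $\abs{2^n\xi}\leq1$ and those with $\abs{2^n\xi}>1$ form two geometric series with ratio $1/4$ and with terms at most $1$. By Lemmas \ref{le:main} and \ref{le:bessel}, $X(\Phi^{(m)})$ is a Bessel sequence with bound $\frac54\cdot\frac83\cdot(K/m)^2\leq(2K/m)^2$.

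Since $G_\ell^{(m)}=\psi_\ell^{(m)}-\phi_\ell^{(m)}$, the identity \eqref{eq:tight} and the triangle inequality in $\ell_2$ give, for every $f\in L_2(\R)$,
$$
\left|\Big(\sum_{\ell,n,k}\abs{\innerp{f,G^{(m)}_{\ell,n,k}}}^2\Big)^{1/2}-\|f\|\right|
\leq\Big(\sum_{\ell,n,k}\abs{\innerp{f,\phi^{(m)}_{\ell,n,k}}}^2\Big)^{1/2}\leq\frac{2K}m\,\|f\|.
$$
As $2K/m<1$, the theorem follows.
\end{proof}

\begin{remark}
The Bessel bound $O(m^{-2})$ above replaces the bound $O((\ln m)^5/m)$ of \cite[Lemma 13]{ShenXu}. In the main frequency range, the sum over $\ell$ is estimated there by $m$ times its largest term, and Lemma \ref{le:tensor} avoids this loss. Like \cite[Theorem 10]{ShenXu}, Theorem \ref{th:frame} concerns sufficiently large $m$, and we have not computed $K$. Numerical frame bounds for $2\leq m\leq8$ are given in \cite[Table 1]{ShenXu}.
\end{remark}

\end{document}
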